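\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\sSet}{\mathrm{sSet}}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator*{\colim}{colim}

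\begin{document}

\title{Optimal tameness conditions for polynomial monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines which polynomial monads $T$ have transferred model structures on their algebras, and which have left proper ones, in all monoidal model categories satisfying the standard axioms. For existence, the exact condition is that loops in the classifier $T^{T+1}$ do not permute the free inputs. This is strictly weaker than the quasi-tameness of Batanin, De Leger and White, so their conjecture that quasi-tameness is necessary is false. For left properness, the exact condition is tameness up to splitting of idempotents. This gives a converse to the theorem of Batanin and Berger, and shows that quasi-tameness does not suffice. We also find the rings over which a given operad in sets is admissible in chain complexes, and we decide when a Grothendieck construction of operads and their algebras has a global model structure.
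\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Most flavors of operads are algebras over a polynomial monad $T$ in sets, and so can be interpreted in any monoidal model category $\M$. To do homotopy theory with them one needs the model structure of $\M$ to transfer to $T$-algebras, and for Bousfield localization one wants the result to be left proper. It is natural to ask for conditions on the combinatorics of $T$ that guarantee these properties for all reasonable $\M$ at once.

Batanin and Berger \cite{BB} found such a condition in the classifier $T^{T+1}$, a category whose objects are operations of $T$ with each input labelled $X$ or $K$. They call $T$ \emph{tame} if every component of $T^{T+1}$ has a terminal object. For tame $T$ and compactly generated $\M$ satisfying the monoid axiom, they construct a relatively left proper transferred model structure, which is left proper if $\M$ is strongly $h$-monoidal \cite[Theorem 8.1]{BB}. Batanin, De Leger and White call $T$ \emph{quasi-tame} if the components of $T^{T+1}$ are merely simply connected. Their main theorem \cite[Theorem 4.17]{BDW} makes three assertions about quasi-tame monads: the transfer exists under the monoid axiom, it is relatively left proper if $\M$ is $h$-monoidal, and it is left proper if $\M$ is strongly $h$-monoidal. The last of these is restated in \cite[Theorem 1.20]{DL}. They also conjecture that quasi-tameness is necessary for the transfer to exist \cite[Introduction and Remark 4.19]{BDW}. In other directions, Muro \cite{Muro,MuroCorr} proved that the transfer exists for all non-symmetric operads, while Pavlov and Scholbach \cite{PS} treat all symmetric operads by assuming more about $\M$.

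In this paper, we give a necessary and sufficient condition on $T$ for each of the three assertions. In no case is the condition quasi-tameness.

A loop in $T^{T+1}$ permutes the $K$-inputs of its base point, and we call $T$ \emph{$\Sigma$-tame} if all these permutations are trivial. Equivalently, the symmetric groups act freely on the enveloping operad of the terminal algebra, and in this form the definition applies to any colored operad in sets. Theorem \ref{thm:existence} says that such an operad is admissible in every compactly generated monoidal model category satisfying the monoid axiom if and only if it is $\Sigma$-tame. More precisely, we attach to each operad $P$ a set of primes $\Pi(P)$, which is empty exactly in the $\Sigma$-tame case, and we show that $P$ is admissible in chain complexes over a commutative ring $R$ if and only if these primes are invertible in $R$ (Theorem \ref{thm:chains}).

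Left properness is much more restrictive. We call $T$ \emph{absolutely tame} if the identity functor of each component of $T^{T+1}$ has a cocone. This is the same as tameness whenever the idempotent unary operations of $T$ split, for instance when they are all identities. Theorem \ref{thm:proper} says that the second and third assertions each hold, for all $\M$ in the stated class, if and only if $T$ is absolutely tame. Thus the hypothesis of Batanin and Berger is optimal up to idempotents. If one only considers those $\M$ whose weak equivalences are closed under filtered colimits, the exact condition for left properness becomes \emph{$\omega$-tameness}: the components of $T^{T+1}$ are filtered (Theorem \ref{thm:lambda}). These notions are related by
\begin{equation}\label{eq:chain}
\text{tame}\ \Rightarrow\ \text{absolutely tame}\ \Rightarrow\ \omega\text{-tame}\ \Rightarrow\ \text{quasi-tame}\ \Rightarrow\ \Sigma\text{-tame},
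\end{equation}
and no implication can be reversed. So the conjecture of \cite{BDW} is false, and the two properness assertions of \cite[Theorem 4.17]{BDW} are false as stated. Example \ref{ex:span} is an elementary counterexample to the latter in simplicial sets. Our criteria for left properness concern whole classes of base categories. We do not decide which monads have left proper algebras over one fixed base.

Several ingredients come from earlier work. We use the filtration of free extensions by enveloping operads \cite{EM,Harper,WY}, and the description of enveloping operads by right modules \cite{Fresse}. The idea of obstructing a transfer by adding a free acyclic complex to the terminal algebra is proposed in \cite[Remark 4.19]{BDW}. That remark expects the fundamental group to act faithfully on the $K$-inputs, which need not happen. Testing left properness on coproducts with free algebras goes back to Rezk \cite{Rezk}, and particular failures of left properness appear in \cite{HRY,MuroCorr}. To obtain a general converse, we equip right modules with an orbit model structure in the sense of Dwyer--Kan \cite{DK} and Dror Farjoun \cite{DF}, and prove that it is strongly $h$-monoidal for Day convolution.

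The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and compares enveloping operads with classifiers. Section \ref{sec:sigma} treats the existence of the transfer, and Section \ref{sec:proper} treats left properness. In Section \ref{sec:applications}, we separate the conditions in \eqref{eq:chain}, compute $\Pi$ for the Grothendieck constructions that motivated \cite{BDW}, and discuss substitudes.

\section{Preliminaries}\label{sec:prelim}

Throughout, $P$ is a symmetric operad in sets with set of colors $I$, and $\M$ is a bicomplete closed symmetric monoidal category with unit $\one$. We write $F:\M^I\to\Alg_P(\M)$ for the free algebra functor and $*$ for the terminal $P$-algebra in sets. The forgetful functor from $\Alg_P(\M)$ preserves filtered colimits.

\subsection{Enveloping operads}

Let $\E$ be the symmetric monoidal envelope of $P$. Its objects are finite sequences $\bc=(c_1,\dots,c_m)$ of colors. A morphism $\bc\to\mathbf d$ is a function $\varphi$ between the index sets, together with an operation in $P((c_i)_{i\in\varphi^{-1}(j)};d_j)$ for each $j$. A $P$-algebra $X$ in $\M$ amounts to a strong symmetric monoidal functor $\widetilde X:\E\to\M$, with $\widetilde X(\bc)=X_{c_1}\otimes\dots\otimes X_{c_m}$. For a presheaf $N$ on $\E$, the coend $N\otimes_\E\widetilde X$ is the colimit of $\widetilde X$ over the category of elements $\el(N)$.

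For $\bk\in I^n$ and $t\in I$, let $M_{\bk;t}$ be the presheaf $\bc\mapsto P(\bk,\bc;t)$. The \emph{enveloping operad} of $X$ has components
\[
P_X(\bk;t)=M_{\bk;t}\otimes_\E\widetilde X .
\]
This coend is the usual reflexive coequalizer, and $P_X(\,;t)=X_t$. We write $i^n$ for the constant sequence $(i,\dots,i)$ and $u^{\square n}$ for the $n$-fold pushout product of a morphism $u$. The following is standard; see \cite[Propositions 7.28 and 7.32]{Harper} and, for the colored case, \cite[Section 4]{WY}.

\begin{proposition}\label{prop:filtration}
Let $X$ be a $P$-algebra in $\M$ and $t\in I$.
\begin{enumerate}
\item For $V\in\M^I$, there is a natural isomorphism
\[
(X\sqcup F(V))_t\cong\coprod_{n\ge0}\Big(\coprod_{\bk\in I^n}P_X(\bk;t)\otimes V_{k_1}\otimes\dots\otimes V_{k_n}\Big)_{\Sigma_n}.
\]
\item Regard a morphism $u:K\to L$ of $\M$ as a morphism of collections concentrated in a color $i$. Given $K\to X_i$, let $X\to X[u]$ be the resulting pushout of $F(u)$. Then $X_t\to X[u]_t$ is the composite of a sequence whose $n$th morphism, for $n\ge1$, is a pushout of $P_X(i^n;t)\otimes_{\Sigma_n}u^{\square n}$. These pushout squares are natural in the algebra $X$ under $F(K)$.
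\end{enumerate}
\end{proposition}

For the terminal algebra, $P_*(\bk;t)$ is the set of components of $\el(M_{\bk;t})$. Given $\gamma\in P_*(\bk;t)$, write $C_\gamma$ for the corresponding component, and put
\[
P_X(\gamma)=\colim_{C_\gamma}\widetilde X,\qquad\text{so that}\qquad P_X(\bk;t)=\coprod_{\gamma\in P_*(\bk;t)}P_X(\gamma).
\]
The group $\Sigma_n$ acts on $\coprod_{\bk\in I^n}P_*(\bk;t)$, and it permutes the summands $P_X(\gamma)$ accordingly. Let $G_\gamma\subset\Sigma_n$ be the stabilizer of $\gamma$. Then, naturally in $X$,
\begin{equation}\label{eq:orbits}
P_X(i^n;t)\otimes_{\Sigma_n}u^{\square n}\cong\coprod_{[\gamma]}P_X(\gamma)\otimes_{G_\gamma}u^{\square n},
\end{equation}
where $\gamma$ runs through representatives of the $\Sigma_n$-orbits in $P_*(i^n;t)$.

\subsection{Polynomial monads and classifiers}

A finitary polynomial monad $T$ on $\Set/I$ has a set of operations, each with a target color and a finite set of colored inputs. Its operations with numbered inputs form an operad $P$ with the same algebras. The symmetric groups act freely on $P$, and every $\Sigma$-free operad arises in this way \cite[Section 6]{BB}. We identify $T$ with $P$ when convenient.

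An object of the classifier $T^{T+1}$ is an operation $b$ with each input labelled $X$ or $K$. A morphism $b'\to b$ is a family of operations, one for each $X$-input of $b$ and with all their inputs labelled $X$, whose substitution into $b$ gives $b'$. Every morphism induces a bijection between the sets of $K$-inputs. Hence $\pi_1(T^{T+1},b)$ acts on the $K$-inputs of $b$. Define presheaves on $\E$ by
\[
N_t=\coprod_{n\ge0}\Big(\coprod_{\bk\in I^n}M_{\bk;t}\Big)\big/\Sigma_n\qquad(t\in I).
\]
If $\one$ also denotes the collection equal to $\one$ in every color, Proposition \ref{prop:filtration}(1) gives
\begin{equation}\label{eq:addpoint}
(X\sqcup F(\one))_t\cong N_t\otimes_\E\widetilde X .
\end{equation}

\begin{lemma}\label{lem:cover}
Let $T$ be a polynomial monad with operad $P$.
\begin{enumerate}
\item The category $\coprod_t\el(N_t)$ is equivalent to $T^{T+1}$.
\item Let $b\in T^{T+1}$ underlie an object of $C_\gamma$. Then $G_\gamma$ is the image of $\pi_1(T^{T+1},b)$ in the group of permutations of the $K$-inputs of $b$. If $G_\gamma$ is trivial, then $C_\gamma$ is equivalent to the component of $b$.
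\end{enumerate}
\end{lemma}

\begin{proof}
An element of $M_{\bk;t}(\bc)$ is an object of $T^{T+1}$ with target $t$, together with numberings of its $K$-inputs and of its $X$-inputs, whose colors are $\bk$ and $\bc$. Once the $X$-inputs of $b$ and $b'$ are numbered, a morphism $b'\to b$ is described by exactly one morphism of $\E$. So forgetting the numbering of the $X$-inputs is a $\Sigma_n$-equivariant equivalence from $\coprod_{\bk\in I^n,t}\el(M_{\bk;t})$ to the category of objects of $T^{T+1}$ with $n$ numbered $K$-inputs and morphisms preserving the numbering. This category is a principal $\Sigma_n$-covering of the part of $T^{T+1}$ with $n$ $K$-inputs. Dividing by the free action of $\Sigma_n$ gives (1). Part (2) is the usual description of the components of a principal covering.
\end{proof}

\subsection{Model categories}

We follow the terminology of \cite{BB}. In a monoidal model category, the \emph{$\otimes$-cofibrations} form the smallest class that contains the cofibrations and is closed under pushouts, transfinite compositions, retracts and tensoring with objects. A cofibrantly generated monoidal model category is \emph{compactly generated} if all objects are small relative to $\otimes$-cofibrations, and weak equivalences are closed under filtered colimits along $\otimes$-cofibrations. The \emph{monoid axiom} asks that transfinite compositions of pushouts of morphisms $Z\otimes j$, with $j$ a trivial cofibration, be weak equivalences.

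A morphism is an \emph{$h$-cofibration} if cobase change along it preserves weak equivalences. We call $\M$ \emph{$h$-monoidal} if $Z\otimes u$ is an $h$-cofibration for every cofibration $u$ and object $Z$, and is a weak equivalence when $u$ is trivial. It is \emph{strongly $h$-monoidal} if, in addition, weak equivalences are closed under tensor products. A compactly generated $h$-monoidal model category is left proper and satisfies the monoid axiom \cite[Proposition 2.5]{BB}.

We need the gluing lemma \cite[Proposition 1.8]{BB}. An objectwise weak equivalence between two spans induces a weak equivalence of pushouts in each of the following cases: all objects are cofibrant and a corresponding leg of each span is a cofibration; or $\M$ is left proper and a corresponding leg of each span is an $h$-cofibration.

The operad $P$ is \emph{admissible} in $\M$ if $\Alg_P(\M)$ has a model structure whose weak equivalences and fibrations are defined colorwise. By the transfer principle \cite[Theorem 11.3.2]{Hirschhorn}, it suffices that the images under $F$ of the generating cofibrations and trivial cofibrations permit the small object argument, and that relative cell complexes built from the latter be weak equivalences. The transferred structure is \emph{relatively left proper} if pushouts along cofibrations preserve weak equivalences between colorwise cofibrant algebras.

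\section{\texorpdfstring{$\Sigma$}{Sigma}-tame operads}\label{sec:sigma}

In this section, we show that the groups $G_\gamma$ are the only obstruction to admissibility. The operad $P$ is not assumed to be $\Sigma$-free.

\subsection{The primes of an operad}

\begin{definition}
Let $\Pi(P)$ be the set of primes that divide the order of some $G_\gamma$. We call $P$ \emph{$\Sigma$-tame} if $\Pi(P)$ is empty, that is, if $P_*$ is $\Sigma$-free.
\end{definition}

There are equivariant maps $P(\bk;t)\to P_*(\bk;t)$, so a $\Sigma$-tame operad is $\Sigma$-free and comes from a polynomial monad. By Lemma \ref{lem:cover}, a polynomial monad is $\Sigma$-tame if and only if the fundamental groups of $T^{T+1}$ act trivially on $K$-inputs. In particular, quasi-tame monads are $\Sigma$-tame. So is the monad of any non-symmetric operad in sets, since the morphisms of its classifier preserve the left-to-right order of the $K$-inputs.

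\begin{lemma}\label{lem:primes}
For a prime $p$, the following are equivalent.
\begin{enumerate}
\item $p\in\Pi(P)$.
\item For some colors $i,t$, the cycle $(1\,2\,\dots\,p)$ fixes an element of $P_*(i^p;t)$.
\item For some collection $V$ of free $\Z/p$-sets, $*\sqcup F(V)$ has a fixed point outside $*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1), and choose $\gamma\in P_*(\bk;t)$ and $g\in G_\gamma$ of order $p$. After translating $\gamma$, we may suppose that $g=(1\,2\,\dots\,p)\times h$. Since $g$ fixes $\bk$, we have $\bk=(i^p,\bl)$. Regarding an element of $M_{i^p,\bl;t}(\bc)$ as an element of $M_{i^p;t}(\bl,\bc)$ defines a functor between categories of elements, and hence a map $P_*(i^p,\bl;t)\to P_*(i^p;t)$. This map is $\Sigma_p$-equivariant. It is invariant under $h$, because permutations are morphisms of $\E$. So the image of $\gamma$ satisfies (2).

By Proposition \ref{prop:filtration}(1), the elements of $*\sqcup F(V)$ outside $*$ are the $\Sigma_n$-orbits $[\gamma;v_1,\dots,v_n]$ with $n\ge1$. If $\gamma$ is as in (2) and $V=\{1,\dots,p\}$ is placed in color $i$ with the cyclic action, then $[\gamma;1,\dots,p]$ is fixed. This proves (3).

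Finally, suppose that a generator $g$ of $\Z/p$ fixes $[\gamma;v_1,\dots,v_n]$, with $n\ge1$. Then there is $\sigma\in G_\gamma$ with $gv_a=v_{\sigma(a)}$ for all $a$. If $d$ is the order of $\sigma$, then $g^dv_1=v_1$. The action on $V$ is free, so $p$ divides $d$.
\end{proof}

\subsection{Chain complexes}

Let $\Ch(R)$ be the category of unbounded chain complexes over a commutative ring $R$, with the projective model structure.

\begin{theorem}\label{thm:chains}
A colored operad $P$ in sets is admissible in $\Ch(R)$ if and only if every prime in $\Pi(P)$ is invertible in $R$.
\end{theorem}

\begin{proof}
The generating trivial cofibrations are the morphisms $0\to D$, where $D$ is free on two elements $y$ and $x=dy$. Place $D$ in a color $i$. By Proposition \ref{prop:filtration}(1),
\begin{equation}\label{eq:disk}
(X\sqcup F(D))_t\cong X_t\oplus\bigoplus_{n\ge1}\bigoplus_{[\gamma]}P_X(\gamma)\otimes_{G_\gamma}D^{\otimes n}.
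\end{equation}
If the order of $G_\gamma$ is invertible in $R$, the corresponding summand is a retract of the contractible complex $P_X(\gamma)\otimes D^{\otimes n}$. So if all primes in $\Pi(P)$ are invertible, $X\to X\sqcup F(D)$ is a quasi-isomorphism. All complexes are small and filtered colimits are exact, so the transfer principle applies.

Conversely, suppose that $p\in\Pi(P)$ is not invertible in $R$. Take $\gamma\in P_*(i^p;t)$ as in Lemma \ref{lem:primes}(2), and put $G=G_\gamma$. Let $X$ be the linearization of $*$, so that $\widetilde X$ is the constant functor $R$. Then $P_X(\gamma)=R$ with trivial $G$-action, and $(D^{\otimes p})_G$ is one of the summands in \eqref{eq:disk}. If $P$ were admissible, $X\to X\sqcup F(D)$ would be a trivial cofibration. It therefore suffices to find $D$ for which $(D^{\otimes p})_G$ is not acyclic.

For $p=2$, let $y$ have degree $1$. The top term of $(D^{\otimes2})_G$ is $R/2$, generated by $y\otimes y$. The element $d(y\otimes y)=x\otimes y-y\otimes x$ vanishes in the coinvariants, so $H_2=R/2\ne0$.

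For $p$ odd, let $y$ have degree $2$. Write $e_j$ for the tensor with $x$ in position $j$ and $y$ elsewhere, and $e_{jl}$ for the tensor with $x$ in positions $j<l$ and $y$ elsewhere. The group $G$ fixes $y^{\otimes p}$ and permutes the $e_j$ transitively, without signs. So the terms of $(D^{\otimes p})_G$ in degrees $2p$ and $2p-1$ are free on $[y^{\otimes p}]$ and $[e_1]$, and $d[y^{\otimes p}]=p[e_1]$. We have $de_1=-\sum_{j=2}^pe_{1j}$. The rotation taking position $j$ to position $1$ sends $e_{1j}$ to $-e_{1,p+2-j}$. Since $p$ is odd, the involution $j\mapsto p+2-j$ of $\{2,\dots,p\}$ has no fixed point, and the terms of $d[e_1]$ cancel in pairs. Hence $H_{2p-1}=R/p\ne0$.
\end{proof}

\subsection{The transfer theorem}

\begin{lemma}\label{lem:cells}
Let $P$ be $\Sigma$-tame, and let $X\to X[u]$ be as in Proposition \ref{prop:filtration}(2). Then $X_t\to X[u]_t$ is a transfinite composition of pushouts of morphisms
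\[
P_X(\gamma)\otimes u^{\square n},\qquad n\ge1,\quad\gamma\in P_*(i^n;t).
\]
The indexing is independent of $X$, and the pushout squares are natural in $X$ under $F(K)$.
\end{lemma}

\begin{proof}
All the groups in \eqref{eq:orbits} are trivial. For each $n$, well-order the orbits $[\gamma]$ and attach the summands of \eqref{eq:orbits} one at a time.
\end{proof}

\begin{theorem}\label{thm:existence}
For a colored operad $P$ in sets, the following are equivalent.
\begin{enumerate}
\item $P$ is $\Sigma$-tame.
\item $P$ is admissible in every cofibrantly generated monoidal model category that satisfies the monoid axiom and in which the domains of the generating cofibrations and trivial cofibrations are small relative to $\otimes$-cofibrations.
\item $P$ is admissible in every compactly generated monoidal model category that satisfies the monoid axiom.
\item $P$ is admissible in $\Ch(\Z)$.
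\item $P$ is admissible in $\Ch(\mathbb F_p)$ for every prime $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $\M$ be as in (2). The generating cofibrations and trivial cofibrations of $\M^I$ can be taken to be concentrated in single colors. If $u$ is a cofibration or a trivial cofibration, then so is $u^{\square n}$ for $n\ge1$. By Lemma \ref{lem:cells}, relative cell complexes built from free cofibrations are therefore colorwise $\otimes$-cofibrations. The forgetful functor preserves transfinite compositions, so the small object argument applies. By the same lemma and the monoid axiom, relative cell complexes built from free trivial cofibrations are weak equivalences. This proves (2).

Clearly (2) implies (3). The categories $\Ch(R)$ are compactly generated and satisfy the monoid axiom, so (3) implies (4) and (5). Each of these implies (1), by Theorem \ref{thm:chains}.
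\end{proof}

\section{Left properness}\label{sec:proper}

In this section, $T$ is a polynomial monad with operad $P$, and $\lambda$ is an infinite regular cardinal. We first give a sufficient condition for left properness. We then construct model categories which show that it is necessary.

\subsection{Filtered classifiers}

Call a directed graph \emph{$\lambda$-small} if it has fewer than $\lambda$ vertices and edges. A category is \emph{$\lambda$-filtered} if every diagram in it indexed by a $\lambda$-small graph has a cocone. For a connected category it is enough to consider connected graphs, since the objects of a diagram can be joined by zigzags.

\begin{definition}
We call $T$ \emph{$\lambda$-tame} if every component of $T^{T+1}$ is $\lambda$-filtered. We call $T$ \emph{absolutely tame} if it is $\lambda$-tame for all $\lambda$, or equivalently, if the identity functor of every component has a cocone.
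\end{definition}

Filtered categories are contractible, so all the implications in \eqref{eq:chain} hold.

\begin{lemma}\label{lem:idempotents}
Suppose that idempotents split in the category of unary operations of $T$. Then $T$ is absolutely tame if and only if it is tame.
\end{lemma}

\begin{proof}
We first show that idempotents split in $\E$. Let $e:\bc\to\bc$ be an idempotent, given by a function $\varphi$ and operations $q_j$. Let $S$ be the image of $\varphi$, so that $q_j$ is nullary for $j\notin S$. Then $e=sr$, where $r:\bc\to\bc|_S$ is given by $\varphi$ and the $q_j$ with $j\in S$, and $s:\bc|_S\to\bc$ is given by the inclusion, identity operations, and the $q_j$ with $j\notin S$. The morphism $s$ is monic, so $srsr=sr$ gives $rsr=r$. Thus $rs$ is an idempotent lying over the identity of $S$, that is, a family of idempotent unary operations. Write $rs=s'r'$ with $r's'=1$. Then $e=(ss')(r'r)$ and $(r'r)(ss')=1$.

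It follows that idempotents split in each $\el(N_t)$, and hence in $T^{T+1}$. Let $(\epsilon_x:x\to z)$ be a cocone on the identity functor of a component. Then $\epsilon_z$ is idempotent, so $\epsilon_z=sr$ with $r:z\to z'$ and $rs=1$. For any $h:x\to z'$ we have $\epsilon_x=\epsilon_zsh=sh$, and so $h=r\epsilon_x$. Thus $z'$ is terminal. The converse is clear.
\end{proof}

The proof of the next result adapts the argument for tame monads in \cite{BB}.

\begin{proposition}\label{prop:sufficient}
Let $\M$ be a compactly generated monoidal model category satisfying the monoid axiom.
\begin{enumerate}
\item If $T$ is absolutely tame, then $\Alg_T(\M)$ has a relatively left proper transferred model structure.
\item Let $\M$ be strongly $h$-monoidal. Suppose either that $T$ is absolutely tame, or that $T$ is $\lambda$-tame and the weak equivalences of $\M$ are closed under $\lambda$-filtered colimits. Then $\Alg_T(\M)$ has a left proper transferred model structure.
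\end{enumerate}
\end{proposition}

\begin{proof}
In all cases $T$ is $\Sigma$-tame. So the model structure exists by Theorem \ref{thm:existence}, and each $C_\gamma$ is equivalent to a component of $T^{T+1}$ by Lemma \ref{lem:cover}. If $T$ is absolutely tame, choose a cocone $(\epsilon_x:x\to z)$ on the identity of $C_\gamma$, with $z$ lying over $\bc\in\E$. The morphisms $\widetilde X(\epsilon_x)$ induce a section of the canonical morphism $\widetilde X(\bc)\to P_X(\gamma)$. Thus $P_X(\gamma)$ is a retract of $\widetilde X(\bc)$, naturally in $X$.

Let $f:X\to Y$ be a weak equivalence of algebras, colorwise cofibrant in case (1). Let $u:K\to L$ be a cofibration in a color $i$, with an attaching morphism $K\to X_i$. We show that $X[u]\to Y[u]$ is a weak equivalence by comparing the two transfinite sequences of Lemma \ref{lem:cells}. Both consist of $\otimes$-cofibrations, so compact generation takes care of the limit steps.

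In case (1), we may replace $u$ by its pushout along $K\to X_i$, which changes neither $X[u]$ nor $Y[u]$. Then $u^{\square n}$ is a cofibration between cofibrant objects. The morphism $\widetilde f(\bc)$ is either the identity of $\one$ or a weak equivalence between cofibrant objects. Passing to retracts, we see that $P_f(\gamma)\otimes Z$ is a weak equivalence between cofibrant objects for every cofibrant $Z$, and that $P_X(\gamma)\otimes u^{\square n}$ and $P_Y(\gamma)\otimes u^{\square n}$ are cofibrations. So both sequences consist of cofibrations between cofibrant objects, and the gluing lemma gives the successor steps.

In case (2), every $\widetilde f(\bc)$ is a weak equivalence. Hence so is $P_f(\gamma)$, which is a retract or a $\lambda$-filtered colimit of such morphisms, and so is $P_f(\gamma)\otimes Z$ for every $Z$. The morphisms $P_X(\gamma)\otimes u^{\square n}$ and $P_Y(\gamma)\otimes u^{\square n}$ are $h$-cofibrations and $\M$ is left proper. The gluing lemma again gives the successor steps.

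We have also seen that $X\to X[u]$ and $Y\to Y[u]$ are colorwise $\otimes$-cofibrations, and colorwise cofibrations in case (1). By transfinite induction, the pushout of $f$ along any relative cell complex is a weak equivalence. Every cofibration out of $X$ is a retract of such a complex under $X$, which finishes the proof.
\end{proof}

\subsection{A model structure on right modules}

Let $\A$ be the category of presheaves of sets on $\E$, that is, of right $P$-modules. Day convolution makes it closed symmetric monoidal, and makes the Yoneda embedding $y:\E\to\A$ strong symmetric monoidal. Let $\Orb$ be a skeleton of the full subcategory of colimits of diagrams of representables indexed by connected $\lambda$-small graphs. We use three properties of this small category.
\begin{enumerate}
\item[(O1)] For $Z\in\Orb$, the functor $\A(Z,-)$ preserves coproducts and $\lambda$-filtered colimits.
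\item[(O2)] Up to isomorphism, $\Orb$ contains the representables and is closed under $\otimes$.
\item[(O3)] Every presheaf is a $\lambda$-filtered colimit of coproducts of objects of $\Orb$.
\end{enumerate}
Property (O1) holds because $Z$ is connected and $\lambda$-presentable. For (O2), note that $\otimes$ preserves colimits in each variable, and that the box product of two connected $\lambda$-small graphs is again one. For (O3), write a presheaf as the colimit of representables over the underlying graph of its category of elements, and filter this graph by its $\lambda$-small subgraphs.

Let $\M_\lambda$ be the category of simplicial objects in $\A$, with the degreewise tensor product. We regard objects of $\A$ as constant simplicial objects. For $W\in\M_\lambda$ and a simplicial set $S$, let $W\times S$ be given in degree $n$ by $\coprod_{S_n}W_n$. For $Z\in\Orb$, applying $\A(Z,-)$ degreewise gives a functor $H_Z:\M_\lambda\to\sSet$, right adjoint to $Z\times-$.

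\begin{proposition}\label{prop:test}
The category $\M_\lambda$ has a model structure in which $f$ is a weak equivalence or a fibration if and only if $H_Z(f)$ is one for all $Z\in\Orb$. It is a compactly generated, strongly $h$-monoidal model category with cofibrant unit, and its weak equivalences are closed under $\lambda$-filtered colimits.
\end{proposition}

\begin{proof}
Call a morphism of $\M_\lambda$ \emph{complemented} if it is a coproduct inclusion in each simplicial degree. In other words, it is degreewise the inclusion of a union of connected components. Such morphisms are closed under pushouts, transfinite compositions, retracts and tensoring with objects. Since $Z\in\Orb$ is connected, the functor $H_Z$ has the following properties.
\begin{enumerate}
\item[(a)] $H_Z(W\times S)\cong H_Z(W)\times S$.
\item[(b)] $H_Z$ takes complemented morphisms to monomorphisms, and preserves pushouts along them.
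\item[(c)] $H_Z$ preserves filtered colimits along complemented morphisms.
\end{enumerate}
For (b), a pushout of $A\to A\sqcup C$ has the form $B\to B\sqcup C$. For (c), each stage is degreewise a union of components of the colimit, and a morphism from $Z$ lands in a single component.

\emph{The model structure.} The proposed generating cofibrations and trivial cofibrations are $Z\times(\partial\Delta^n\to\Delta^n)$ and $Z\times(\Lambda^n_k\to\Delta^n)$, for $Z\in\Orb$. Let $\mathcal L$ be the class of complemented morphisms that every $H_Z$ takes to a trivial cofibration. By (b) and (c), $\mathcal L$ is closed under pushouts, transfinite compositions and retracts. By (a), it contains $W\times(\Lambda^n_k\to\Delta^n)$ for every $W\in\M_\lambda$. All objects are small, so the transfer principle along $(H_Z)_{Z\in\Orb}$ gives the model structure. Its weak equivalences are closed under $\lambda$-filtered colimits by (O1).

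\emph{The monoidal axioms.} The unit is representable, and hence cofibrant. The pushout product axiom follows from (O2) and the formula
\[
(Z\times i)\mathbin\square(Z'\times i')\cong(Z\otimes Z')\times(i\mathbin\square i').
\]
Since $W\otimes(Z\times j)\cong(W\otimes Z)\times j$, the tensor product of any object with a trivial cofibration lies in $\mathcal L$. This gives the monoid axiom. Every $\otimes$-cofibration is complemented, so (c) gives compact generation. Complemented morphisms are $h$-cofibrations, by (b) and the left properness of $\sSet$. Hence $\M_\lambda$ is $h$-monoidal.

\emph{Tensor products of weak equivalences.} It remains to prove that $-\otimes W$ preserves weak equivalences for every $W$. The simplicial set $H_Z(X\otimes W)$ is the diagonal of the bisimplicial set $\A(Z,X_m\otimes W_n)$, so we may assume that $W\in\A$. Fix $Z\in\Orb$, and put $\Phi=\A(Z,-\otimes W):\A\to\Set$. For $A\in\A$, consider the bar construction
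\[
B_n(A)=\coprod_{O_0\to\dots\to O_n\text{ in }\Orb}\Phi(O_0)\times\A(O_n,A),
\]
with its augmentation $B_\bullet(A)\to\Phi(A)$. For $A\in\Orb$, an extra degeneracy shows that the augmentation is a weak equivalence. By (O1), its source and target both preserve coproducts and $\lambda$-filtered colimits in $A$. By (O3), it is therefore a weak equivalence for all $A$.

It follows that, for $X\in\M_\lambda$, the diagonal of $B_\bullet(X_\bullet)$ maps by a natural weak equivalence to $\Phi(X_\bullet)=H_Z(X\otimes W)$. For fixed $n$, the simplicial set $B_n(X_\bullet)$ is a coproduct of simplicial sets $H_O(X)$ with $O\in\Orb$, indexed independently of $X$. So the diagonal takes weak equivalences in $X$ to weak equivalences, as required.
\end{proof}

\subsection{The properness theorems}

\begin{proposition}\label{prop:necessary}
If $\Alg_T(\M_\lambda)$ has a relatively left proper transferred model structure, then $T$ is $\lambda$-tame.
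\end{proposition}

\begin{proof}
Let $X$ be the $T$-algebra in $\A$ with $\widetilde X=y$, and let $X'=T^{\bullet+1}X$ be its simplicial bar resolution. Both are $T$-algebras in $\M_\lambda$. On underlying collections, the augmentation $X'\to X$ has an extra degeneracy. Every $H_Z$ preserves this, so the augmentation is a weak equivalence.

Each $X_t$ is representable, and hence cofibrant. We claim that each $X'_t$ is cofibrant too. For a collection $V$ in $\A$, the object $(TV)_t$ is the coproduct, over the operations with target $t$, of the tensor products of the $V_c$ indexed by their inputs. So $T$ preserves the property of being colorwise a coproduct of representables. Moreover $T$ preserves coproduct inclusions, and the unit $V\to TV$ is one. Thus $X'_t$ is a coproduct of representables in each degree, and its degeneracies are coproduct inclusions. Its nondegenerate $n$-simplices therefore form a subpresheaf $R_n$ which is a coproduct of representables. The $n$-skeleton of $X'_t$ is obtained from the $(n-1)$-skeleton by a pushout of $R_n\times(\partial\Delta^n\to\Delta^n)$, which proves the claim.

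Since $\one$ is cofibrant, $X'\to X'\sqcup F(\one)$ is a cofibration. By hypothesis,
\[
(X'\sqcup F(\one))_t\longrightarrow(X\sqcup F(\one))_t
\]
is then a weak equivalence for every $t$. By \eqref{eq:addpoint}, its target is the constant simplicial object $N_t\otimes_\E y\cong N_t$. Colimits of algebras are computed degreewise, so its source is given in degree $0$ by $T(X\sqcup\one)_t$. This is a coproduct of representables.

Now take a diagram in $\el(N_t)$ indexed by a connected $\lambda$-small graph. The colimit of the corresponding representables is an object $Z\in\Orb$ with a morphism $Z\to N_t$. This morphism is a vertex of the discrete simplicial set $H_Z(N_t)$. A weak equivalence onto a discrete simplicial set is surjective on vertices, so $Z\to N_t$ factors through $T(X\sqcup\one)_t$. As $Z$ is connected, it factors through a single representable summand. A factorization $Z\to y(\bc)\to N_t$ is exactly a cocone on the given diagram. Thus the components of $\el(N_t)$ are $\lambda$-filtered, and Lemma \ref{lem:cover}(1) finishes the proof.
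\end{proof}

\begin{theorem}\label{thm:proper}
For a polynomial monad $T$, the following are equivalent.
\begin{enumerate}
\item $T$ is absolutely tame.
\item For every compactly generated monoidal model category $\M$ satisfying the monoid axiom, $\Alg_T(\M)$ has a relatively left proper transferred model structure.
\item For every compactly generated $h$-monoidal $\M$, the category $\Alg_T(\M)$ has a relatively left proper transferred model structure.
\item For every compactly generated strongly $h$-monoidal $\M$, the category $\Alg_T(\M)$ has a left proper transferred model structure.
\end{enumerate}
If the idempotent unary operations of $T$ split, these conditions hold if and only if $T$ is tame.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:sufficient}, (1) implies (2) and (4), and (2) clearly implies (3). By Proposition \ref{prop:test}, both (3) and (4) apply to $\M_\lambda$ for every $\lambda$. So each of them implies (1), by Proposition \ref{prop:necessary}. The last statement is Lemma \ref{lem:idempotents}.
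\end{proof}

\begin{theorem}\label{thm:lambda}
A polynomial monad $T$ is $\lambda$-tame if and only if $\Alg_T(\M)$ has a left proper transferred model structure for every compactly generated strongly $h$-monoidal $\M$ whose weak equivalences are closed under $\lambda$-filtered colimits.
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop:sufficient}(2), \ref{prop:test} and \ref{prop:necessary}.
\end{proof}

In particular, $\omega$-tame monads have left proper categories of algebras in simplicial sets and in chain complexes over a field.

\section{Applications}\label{sec:applications}

In this section, we compare our conditions with quasi-tameness and return to the two settings considered in \cite{BDW}.

\subsection{Separating the conditions}

\begin{example}\label{ex:TC}
For a small category $C$, define a non-symmetric operad whose colors are the objects of $C$ and two further colors $a,z$. Its operations are the morphisms of $C$, the identities of $a$ and $z$, and a binary operation $\mu_c:(c,a)\to z$ for each $c\in C$. We set $\mu_{c'}\circ_1f=\mu_c$ for $f:c\to c'$. Let $T_C$ be the associated polynomial monad. An algebra is a diagram $X:C\to\M$ with two objects $X_a,X_z$ and a morphism $(\colim_CX)\otimes X_a\to X_z$.

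In the classifier of $T_C$, the objects without $K$-inputs form one component for each color, in which the identity operation is terminal. The operations $\mu_c$ with inputs labelled $(X,K)$ form a copy of $C$. All other objects are isolated. So $T_C$ is always $\Sigma$-tame, and it satisfies any of the other conditions in \eqref{eq:chain} exactly when the components of $C$ have the corresponding property. The four implications in \eqref{eq:chain} are thus shown to be strict by taking $C$ to be, in order, the monoid $\{1,e\}$ with $e^2=e$, the poset $\mathbb N$, the span $\bullet\leftarrow\bullet\to\bullet$, and a nontrivial group. By Theorem \ref{thm:existence}, the last choice disproves the conjecture of \cite{BDW}.
\end{example}

\begin{example}\label{ex:span}
Let $C$ be the span. Then $T_C$ is quasi-tame, and indeed every component of its classifier is contractible. Consider the two algebras in $\sSet$ which are empty in the colors $a$ and $z$, and whose $C$-diagrams are
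\[
\Delta^1\leftarrow\partial\Delta^1\to\Delta^1\qquad\text{and}\qquad\Delta^0\leftarrow\partial\Delta^1\to\Delta^0 .
\]
The evident morphism between them is a weak equivalence. Freely adjoining a point of color $a$ is a cofibration, and it places the pushout of the span in color $z$. This is a circle for the first algebra and a point for the second. So $\Alg_{T_C}(\sSet)$ is not even relatively left proper, although $\sSet$ is strongly $h$-monoidal.
\end{example}

The conjecture also fails for a familiar monad with one color.

\begin{example}
Let $\Lambda$ be a nontrivial abelian group. Consider the non-symmetric operad with the set $\Lambda$ in every arity $m\ge0$, and with composition given by addition. Its algebras in $\Ch(R)$ are differential graded algebras over the group ring $R[\Lambda]$. It is $\Sigma$-tame, because it is non-symmetric. To a morphism between objects of the classifier with one $K$-input, assign the sum of the elements of $\Lambda$ substituted to the left of that input. This defines a functor to the group $\Lambda$. For $\ell\in\Lambda$, there are two morphisms $(\ell;XKX)\to(0;XKX)$ which substitute the unary operation $\ell$ into one $X$-input and the identity into the other. They are sent to $\ell$ and to $0$. So the fundamental group of this component surjects onto $\Lambda$, and the monad is not quasi-tame.
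\end{example}

\subsection{The Grothendieck construction}

Let $\phi:T\to SOp(J)$ be a morphism of polynomial monads, where $SOp(J)$ is the monad for $J$-colored symmetric operads. An algebra over a $T$-algebra $O$ is, by definition, an algebra over the operad $\phi_!(O)$. By \cite[Proposition 3.2]{BDW}, there is a polynomial monad $Gr(T)$, with colors $I\sqcup J$, whose algebras are the pairs $(O,A)$ of a $T$-algebra $O$ and an $O$-algebra $A$. Its transferred model structure is called the \emph{global} model structure. Let $Q=\phi_!(*)$, a $J$-colored operad in sets.

\begin{theorem}\label{thm:Gr}
We have $\Pi(Gr(T))=\Pi(T)\cup\Pi(Q)$. In particular, the global model structure exists over every compactly generated monoidal model category satisfying the monoid axiom if and only if both $T$ and $Q$ are $\Sigma$-tame.
\end{theorem}

\begin{proof}
We use Lemma \ref{lem:primes}(3). Let $V\in\Set^I$ and $V'\in\Set^J$ be collections of free $\Z/p$-sets. Let $(O,A)$ be the coproduct of the terminal pair with the free pair on $(V,V')$. By the universal property, $O=*\sqcup F_T(V)$, and $A$ is initial among $O$-algebras equipped with a morphism of $Q$-algebras $*\to A$ and a morphism of collections $V'\to A$. If $V$ is empty, then $A=*\sqcup F_Q(V')$. These descriptions show that $\Pi(T)\cup\Pi(Q)\subset\Pi(Gr(T))$.

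Now suppose that $p\notin\Pi(T)\cup\Pi(Q)$. Then $O$ has no fixed point outside $*$, and we must prove the same for $A$. The operad $\phi_!(O)$ is the coproduct of $Q$ with a free operad generated by $V$. So an $O$-algebra is a $Q$-algebra $B$ with a morphism of collections $\Theta(B)\to B$, where
\[
\Theta(B)_j=\coprod_{\phi(i)=(j_1,\dots,j_r;j)}V_i\times B_{j_1}\times\dots\times B_{j_r}.
\]
Hence $A$ is the initial algebra for the endofunctor
\[
\Psi(B)=*\sqcup F_Q\big(V'\sqcup\Theta(B)\big)
\]
of $\Alg_Q(\Set)$. This functor preserves filtered colimits, so $A=\colim_m\Psi^m(B_0)$, where $B_0$ is the initial $Q$-algebra. The description is natural in $(V,V')$, and therefore $\Z/p$-equivariant. For any action on $B$, the action on $V'\sqcup\Theta(B)$ is free, since $\Theta(B)_j$ maps equivariantly to $\coprod_iV_i$. As $p\notin\Pi(Q)$, the fixed points of $\Psi^m(B_0)$ reduce to $*$ for $m\ge1$. Fixed points of a finite group commute with filtered colimits, so the same holds for $A$. The last statement follows from Theorem \ref{thm:existence}.
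\end{proof}

For the Baez--Dolan construction $T^+$ there is a canonical morphism $T^+\to SOp(I)$. Quasi-tameness of $Gr(T^+)$ is considered in \cite[Proposition 5.2]{BDW} for monads in the opetopic sequence. We can treat every $T$.

\begin{corollary}
For every polynomial monad $T$, we have $\Pi(Gr(T^+))=\Pi(T)$.
\end{corollary}

\begin{proof}
The monad $T^+$ is tame, and the algebras over the terminal $T^+$-algebra are the $T$-algebras \cite[Section 11]{BB}. So $\Pi(T^+)$ is empty, and $\Pi(Q)=\Pi(T)$ by Lemma \ref{lem:primes}(3).
\end{proof}

Taking $T$ to be the monad for monoids recovers the global model structure on pairs of a non-symmetric operad and an algebra over it. Contrary to \cite[Theorem 5.1]{BDW}, this structure is not left proper in $\Ch(\Bbbk)$ for a field $\Bbbk$. Indeed, let $O$ be the non-symmetric operad for non-unital associative algebras with $A^3=0$. Muro \cite[Example 1.3]{MuroCorr} gives a quasi-isomorphism of $O$-algebras that is not preserved by $-\sqcup F_O(\Bbbk)$, and $(O,A\sqcup F_O(\Bbbk))$ is the coproduct of $(O,A)$ with a cofibrant free pair.

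\subsection{Substitudes}

The main theorem of \cite{BDW} is phrased for $\Sigma$-free substitudes $(P,A)$. Such a substitude gives a $\Sigma$-free operad $P$ and an identity-on-objects functor $\eta$ from a category $A$ to the unary operations of $P$, and one transfers from $[A,\M]$. If $[A,\M]$ has the projective model structure, the transferred weak equivalences and fibrations are the colorwise ones. So our criteria for existence and for left properness apply without change to the monad $T$ of $P$.

Quasi-tameness of $(P,A)$ refers to a larger classifier, obtained from $T^{T+1}$ by also letting morphisms of $A$ act on the $K$-inputs. The new morphisms still induce bijections on $K$-inputs, so the action of $\pi_1(T^{T+1})$ on $K$-inputs factors through the fundamental group of the larger classifier. Hence $P$ is $\Sigma$-tame whenever $(P,A)$ is quasi-tame, and Theorem \ref{thm:existence} contains the existence assertion of \cite{BDW} for projective structures. That assertion is stated for more general model structures on $[A,\M]$. We give no criterion for those, but quasi-tameness is not sufficient there.

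\begin{example}
Let $A$ be the disjoint union of a span $1\leftarrow0\to2$ and an isolated object $3$. Let $P$ have only unary operations, forming the commutative square in which $3$ is terminal. The components of the classifier are those of the slices of this square and of the comma categories $\eta/t$. They have terminal objects, except for one span in $\eta/3\cong A$. So $(P,A)$ is quasi-tame.

Give $[A,\sSet]$ the injective model structure. It is cartesian and all its objects are cofibrant, so it satisfies the pointwise monoid axiom. Consider the inclusion
\[
\big(\Delta^1\leftarrow\{0\}\sqcup\{1\}\to\Delta^1\big)\ \longrightarrow\ \big(\Delta^1\leftarrow\Delta^1\sqcup\{1\}\to\Delta^1\big)
\]
of diagrams that are empty at $3$, where all the legs are the inclusions on each summand. It is a trivial cofibration. The free functor $\eta_!$ takes it, in color $3$, to the induced morphism of pushouts, from a circle to $\Delta^1$. So $\eta_!$ cannot be left Quillen, and the injective structure does not transfer.
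\end{example}

\end{document}
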